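\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{thm}{section}
\numberwithin{lem}{section}
\numberwithin{prop}{section}
\numberwithin{rem}{section}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Exponential zeroes of the spectral density]
{Exponential zeroes of the spectral density\\
for the slowly decaying Wigner--von Neumann potential:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic Schr\"odinger operator on the half-line is perturbed by a summable
potential and by $c\sin(2\omega x+\delta)/x^{\gamma}$ with
$\gamma\in(\frac12,1)$. By a theorem of Simonov, its spectral density vanishes
exponentially at the critical points. We give a short proof of the exact
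asymptotics, based on showing that one Wronskian is almost constant. It needs
neither Airy functions nor matching of asymptotic solutions. We also weaken the
assumption on the summable potential and correct two numerical factors in the
original formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A decaying oscillating potential can resonate with the solutions of the
unperturbed equation and create an eigenvalue inside the continuous spectrum
\cite{NW}. The eigenvalue exists for a single boundary condition. For the
other boundary conditions the resonance shows up as a zero of the spectral
density, and this paper is about the shape of that zero.

Let $\mathcal L_\alpha$ be the self-adjoint operator in $L_2(\mathbb R_+)$
given by
\[
 L:=-\frac{d^2}{dx^2}+q(x)+\frac{c\sin(2\omega x+\delta)}{x^\gamma}+q_1(x),
 \qquad \psi(0)\cos\alpha-\psi'(0)\sin\alpha=0.
\]
All the data are real, and
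\begin{equation}\label{conditions}
\begin{gathered}
 q\text{ has period }a,\qquad q\in L_1(0,a),\qquad q_1\in L_1(\mathbb R_+),\\
 \gamma\in(\tfrac12,1),\qquad \tfrac{2a\omega}{\pi}\notin\mathbb Z,\qquad
 \alpha\in[0,\pi).
\end{gathered}
\end{equation}
We write $\rho_\alpha'$ for the spectral density of $\mathcal L_\alpha$, and
$\varphi_\alpha(x,\lambda)$ for the solution of $L\varphi=\lambda\varphi$ with
$\varphi(0)=\sin\alpha$ and $\varphi'(0)=\cos\alpha$.

Inside its spectral bands the equation $-\psi''+q\psi=\lambda\psi$ has Bloch
solutions $\psi_+$ and $\psi_-=\overline{\psi_+}$. They satisfy
\[
 \psi_\pm(x+a,\lambda)=e^{\pm ik(\lambda)}\psi_\pm(x,\lambda),\qquad
 W(\lambda):=\psi_+'\psi_--\psi_+\psi_-'\in i\mathbb R\setminus\{0\}.
\]
On the band with index $j\ge0$ the quasi-momentum $k$ increases from $\pi j$ to
$\pi(j+1)$. The two critical points $\nu_{j\pm}$ of this band are defined by
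\[
 k(\nu_{j+})=\pi\Bigl(j+1-\Bigl\{\frac{a\omega}\pi\Bigr\}\Bigr),\qquad
 k(\nu_{j-})=\pi\Bigl(j+\Bigl\{\frac{a\omega}\pi\Bigr\}\Bigr),
\]
where the braces denote the fractional part. The strength of the resonance at
$\nu_{cr}=\nu_{j\pm}$ is measured by the number \cite{NS}
\begin{equation}\label{beta}
 \beta_{cr}:=\frac{|c|}{2a|W(\nu_{cr})|}
 \left|\int_0^a\psi_\pm^2(x,\nu_{cr})e^{2i\omega x}dx\right|.
\end{equation}
Kurasov and Naboko described the solutions at a critical point. We quote the
part of their result which defines the constants $\alpha_{cr}$ and $d_{cr+}$,
in the notation of \cite{S}.

\begin{prop}[\cite{KN}]\label{prop KN}
Assume \eqref{conditions} and $\beta_{cr}>0$. There are
$\alpha_{cr}\in[0,\pi)$, $\phi_{cr}\in\mathbb R$ and
$d_{cr+}\in\mathbb R\setminus\{0\}$ such that for $\alpha\ne\alpha_{cr}$, as
$x\to+\infty$,
\begin{multline*}
 \varphi_\alpha(x,\nu_{cr})=d_{cr+}\sin(\alpha-\alpha_{cr})
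 \exp\Bigl(\frac{\beta_{cr}x^{1-\gamma}}{1-\gamma}\Bigr)\\
 \times\bigl(e^{\frac i2\phi_{cr}}\psi_-(x,\nu_{cr})
 +e^{-\frac i2\phi_{cr}}\psi_+(x,\nu_{cr})+o(1)\bigr).
\end{multline*}
\end{prop}

Our aim is a simple proof of the main theorem of Simonov
\cite[Theorem 1.1]{S}, which we state in the following form.

\begin{thm}\label{main}
Assume \eqref{conditions} and
\begin{equation}\label{q1}
 q_1(x)=o\Bigl(\frac1{x\ln x}\Bigr)\quad\text{as }x\to+\infty.
\end{equation}
Let $\nu_{cr}$ be a critical point with $\beta_{cr}>0$, and let
$\alpha\ne\alpha_{cr}$. Then, as $\lambda\to\nu_{cr}$,
\begin{equation}\label{answer}
 \rho_\alpha'(\lambda)=\frac{a_{cr}}{d_{cr+}^2\sin^2(\alpha-\alpha_{cr})}
 \exp\Biggl(-\frac{2c_{cr}}{|\lambda-\nu_{cr}|^{\frac{1-\gamma}\gamma}}\Biggr)
 (1+o(1)),
\end{equation}
where, with $B$ denoting the beta function,
\begin{equation}\label{constants}
 c_{cr}=\frac{(2\beta_{cr})^{\frac1\gamma}}{4\gamma}
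 B\Bigl(\frac32,\frac{1-\gamma}{2\gamma}\Bigr)
 \Bigl(\frac a{2k'(\nu_{cr})}\Bigr)^{\frac{1-\gamma}\gamma},\qquad
 a_{cr}=\frac1{4\pi|W(\nu_{cr})|}.
\end{equation}
\end{thm}

\begin{rem}
Condition \eqref{q1} is weaker than the bound $|q_1(x)|<c_1x^{-1-\alpha_1}$,
$\alpha_1>0$, required in \cite{S}. The assumption $\beta_{cr}>0$ is implicit
there, since the formula for $a_{cr}$ involves division by $\beta_{cr}$.

The constants printed in \cite{S} need two corrections. There $c_{cr}$ contains
$2\pi k'(\nu_{cr})$ in place of $2k'(\nu_{cr})$, and $a_{cr}$ is an integral
expression whose value is $8$ times that in \eqref{constants}. Both differences
come from slips in computation, which we locate in
Subsection \ref{sub constants}.
\end{rem}

For $\gamma=1$ the zeroes are of power type; see Hinton, Klaus and Shaw
\cite{HKS} for $q=0$, and Naboko and Simonov \cite{NS} for periodic $q$. For
$\gamma<1$ the problem is semiclassical and has a turning point. In this it
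resembles the exponential vanishing of the density at the edge of the spectrum,
studied by Yafaev \cite{Y} and by Kreimer, Last and Simon \cite{KLS}. The proof
in \cite{S}, the only earlier one that we know of, constructs asymptotic
solutions of a perturbed $2\times2$ system in five regions, two of which are
subdivided further. It then matches these solutions, using Airy functions at
the turning point.

We need only one auxiliary solution: the Jost solution $f$ of the system
\emph{without} the perturbation. That system is analytic, so $f$ can be followed
from $+\infty$ to $0$ through the complex plane, away from the turning point.
The Wronskian of $f$ with the solution $y$ of the perturbed system gives the
spectral density when evaluated at infinity, and gives the right-hand side of
\eqref{answer} when evaluated at a large fixed point. To see that it changes
little in between, a rough lower bound on the angle between $f$ and $y$ is
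enough. That bound comes from monotonicity.

The individual tools are known. The reduction to a model system follows
\cite{S} and uses a transformation of Harris--Lutz type \cite{HL}. Going round
a turning point in the complex plane is Zwaan's idea \cite{Z}. The Volterra
equations which justify it are standard in the complex WKB method; see
\cite[Chapter 6]{O} and, for first order systems, \cite{FLN,FHK}. Item 2 of
Lemma \ref{lem Jost} is a monotonicity property of the kind studied by Hartman
\cite{H}. Lemma \ref{lem angle} uses an energy function of Sonin's type and
barriers for a Riccati equation. Apart from basic Floquet theory and
Propositions \ref{prop KN} and \ref{prop TW}, which are quoted in \cite{S} as
well, everything we use is proved below.

Section \ref{sec prelim} recalls the Titchmarsh--Weyl formula.
Section \ref{sec reduction} derives the model system, and
Section \ref{sec model} states the result about it. The Jost solution is
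constructed in Section \ref{sec Jost} and the Wronskian is estimated in
Section \ref{sec Wronskian}. Section \ref{sec proof} deduces
Theorem \ref{main}.

Vectors are columns, $\|\cdot\|$ is the Euclidean norm or the corresponding
operator norm, and $C$ denotes constants independent of $x$ and of the spectral
parameter.

\section{Preliminaries}\label{sec prelim}

The spectral density is determined by the amplitude of $\varphi_\alpha$ at
infinity.

\begin{prop}[\cite{KS}]\label{prop TW}
Assume \eqref{conditions}, and let $\lambda$ be a non-critical interior point of
a band. There is $A_\alpha(\lambda)\in\mathbb C$ such that, as $x\to+\infty$,
\[
 \varphi_\alpha=A_\alpha\psi_-+\overline{A_\alpha}\psi_++o(1),\qquad
 \varphi_\alpha'=A_\alpha\psi_-'+\overline{A_\alpha}\psi_+'+o(1).
\]
The spectral density is given by
\begin{equation}\label{TW}
 \rho_\alpha'(\lambda)=\frac1{2\pi|W(\lambda)|\,|A_\alpha(\lambda)|^2}.
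\end{equation}
\end{prop}

As in \cite{S}, $\rho'_\alpha$ always means the representative \eqref{TW}. The
paper \cite{KS} has $(x+1)^{-\gamma}$ in place of $x^{-\gamma}$, but the
difference is summable and can be included in $q_1$.

Multiplying $\psi_+$ by a non-zero constant changes none of $\beta_{cr}$,
$|W||A_\alpha|^2$ and $|W|d_{cr+}^2$. Since $W\ne0$, the function $\psi_+$ has
no zeroes, and we normalise it by $\psi_+(0,\lambda)=1$. Then $k$, $\psi_+$,
$\psi_+'$ and $W$ are real-analytic in $\lambda$ inside each band, and $k'>0$
there; see \cite{E}.

\section{Reduction to the model problem}\label{sec reduction}

Fix $\nu_{cr}$, write $\beta=\beta_{cr}$, and put
\begin{equation}\label{kappa}
 \kappa:=\frac{k(\lambda)-k(\nu_{cr})}a.
\end{equation}
Near $\nu_{cr}$ we can use $\kappa$ as the parameter instead of $\lambda$. Let
\[
 b(x):=\frac\beta{x^\gamma},\qquad
 P(x):=\frac{\beta x^{1-\gamma}}{1-\gamma},\qquad
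 M(x,\kappa):=\begin{pmatrix}0&b(x)+\kappa\\ b(x)-\kappa&0\end{pmatrix}.
\]

\begin{lem}\label{lem reduction}
Under the assumptions of Theorem \ref{main} there is $x_0>0$ such that for every
sufficiently small $|\kappa|$ there is a non-zero solution
$y(\cdot,\kappa):[x_0,+\infty)\to\mathbb R^2$ of a real system
\begin{equation}\label{model}
 y'=(M(x,\kappa)+R(x,\kappa))y,\qquad \|R(x,\kappa)\|\le r(x),
\end{equation}
where $r(x)=C(|q_1(x)|+x^{-2\gamma})$, with the following properties.
\begin{enumerate}
\item[1.] For every $x\ge x_0$, $y(x,\kappa)\to y(x,0)$ as $\kappa\to0$.
\item[2.] For $\kappa\ne0$, $\|y(x,\kappa)\|\to|A_\alpha(\lambda)|$ as
$x\to+\infty$.
\item[3.] $e^{-P(x)}y(x,0)\to D(1,1)^T$ as $x\to+\infty$, where
$2D^2=d_{cr+}^2\sin^2(\alpha-\alpha_{cr})$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z:=(\psi_+'\varphi_\alpha-\psi_+\varphi_\alpha')/W$. Then
$\varphi_\alpha=z\psi_-+\bar z\psi_+$, and for $\kappa\ne0$
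Proposition \ref{prop TW} gives $z\to A_\alpha(\lambda)$ as $x\to+\infty$.
Differentiating, we get
\begin{equation}\label{z}
 z'=-\frac1W\Bigl(\frac{c\sin(2\omega x+\delta)}{x^\gamma}+q_1\Bigr)
 \bigl(|\psi_+|^2z+\psi_+^2\bar z\bigr).
\end{equation}
The part of the right-hand side without $q_1$ is
$x^{-\gamma}((g_++g_-)z+(h_++h_-)\bar z)$, where
\[
 g_\pm:=\mp\frac{c\,e^{\pm i(2\omega x+\delta)}}{2iW}|\psi_+|^2,\qquad
 h_\pm:=\mp\frac{c\,e^{\pm i(2\omega x+\delta)}}{2iW}\psi_+^2.
\]
The shift $x\mapsto x+a$ multiplies $g_\pm$ by $e^{\pm2ia\omega}$ and $h_\pm$ by
$e^{2i(k\pm a\omega)}$. Let $h$ be $h_+$ if $\nu_{cr}=\nu_{j+}$, and $h_-$ if
$\nu_{cr}=\nu_{j-}$. The multiplier of $h$ is $e^{2i\kappa a}$. Since
$2a\omega/\pi\notin\mathbb Z$, the other three multipliers stay away from $1$
for small $\kappa$. At $\kappa=0$ the function $h$ is periodic, and by
\eqref{beta} its mean value is $\beta e^{i\phi}$ with some real $\phi$.
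Therefore
\[
 \tilde h:=h-\beta e^{i(2\kappa x+\phi)}
\]
has the multiplier $e^{2i\kappa a}$ and satisfies $\int_0^a\tilde h=O(\kappa)$.

If $g(x+a)=\xi g(x)$ with $|\xi|=1$, then for $na\le x<(n+1)a$
\[
 \Bigl|\int_0^xg\Bigr|\le|1+\xi+\dots+\xi^{n-1}|\,\Bigl|\int_0^ag\Bigr|
 +\int_0^a|g|.
\]
If also $|\int_0^ag|\le C|1-\xi|$, the first term on the right is at most $2C$.
This applies to $\tilde h$ and to the three non-resonant functions. Regarding
$\mathbb C$ as $\mathbb R^2$, we can thus write \eqref{z} as
\[
 z'=b\,e^{i(2\kappa x+\phi)}\bar z+\bigl(x^{-\gamma}H+O(|q_1|)\bigr)z,
\]
where the real-linear operators $H$ and $G:=\int_0^xH$ are continuous in
$(x,\kappa)$ and uniformly bounded.

Let $T:=I+x^{-\gamma}G$. For $x\ge x_0$ with $x_0$ large, $T$ is invertible,
$T^{\pm1}=I+O(x^{-\gamma})$ and $T'=x^{-\gamma}H+O(x^{-1-\gamma})$. So
$w:=T^{-1}z$ satisfies
\[
 w'=b\,e^{i(2\kappa x+\phi)}\bar w+O(r)w.
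\]
For $\eta:=e^{-i(\kappa x+\frac\phi2-\frac\pi4)}w$ this reads
$\eta'=ib\bar\eta-i\kappa\eta+O(r)\eta$, which is \eqref{model} for
$y:=(\Re\eta,\Im\eta)^T$. Item 1 holds because $z$ and $T$ are continuous in
$\kappa$. Item 2 holds because $T\to I$ as $x\to+\infty$.

Now let $\kappa=0$. The vector $v$ with components $v_\pm:=e^{-P}(y_1\pm y_2)$
satisfies
\[
 v_+'=O(r\|v\|),\qquad v_-'=-2bv_-+O(r\|v\|).
\]
Hence $(\|v\|^2)'\le Cr\|v\|^2$, and $v$ is bounded because $r$ is summable. It
follows that $v_+$ has a limit, which we call $2D$. By dominated convergence,
\[
 v_-(x)=e^{2P(x_0)-2P(x)}v_-(x_0)+\int_{x_0}^xe^{2P(s)-2P(x)}O(r(s))\,ds\to0.
\]
Thus $e^{-P}y\to D(1,1)^T$ and $e^{-P}z\to\sqrt2De^{i\phi/2}$. Comparing with
Proposition \ref{prop KN}, we find that $\zeta\psi_-+\bar\zeta\psi_+\to0$, where
\[
 \zeta:=\sqrt2De^{i\phi/2}-d_{cr+}\sin(\alpha-\alpha_{cr})e^{i\phi_{cr}/2}.
\]
At the points $x=na$ this says that $\Re(\zeta e^{-ink(\nu_{cr})})\to0$. Since
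$k(\nu_{cr})\notin\pi\mathbb Z$, we get $\zeta=0$, which proves item 3.
\end{proof}

\section{The model problem}\label{sec model}

For $\kappa\ne0$ the eigenvalues $\pm\sqrt{b^2-\kappa^2}$ of $M$ are real to the
left of the turning point $X:=(\beta/|\kappa|)^{1/\gamma}$ and imaginary to the
right of it. Put
\begin{equation}\label{S}
 N:=|\kappa|X=\frac{\beta^{\frac1\gamma}}{|\kappa|^{\frac{1-\gamma}\gamma}},
 \qquad
 S:=N\int_0^1\sqrt{t^{-2\gamma}-1}\,dt
 =\frac N{2\gamma}B\Bigl(\frac32,\frac{1-\gamma}{2\gamma}\Bigr).
\end{equation}
The last equality follows from the substitution $s=t^{2\gamma}$. Both $X$ and
$N$ tend to infinity as $\kappa\to0$.

\begin{thm}\label{thm model}
Let $\beta>0$, $\gamma\in(0,1)$, $r\in L_1(x_0,+\infty)$ and
$r(x)=o(1/(x\ln x))$ as $x\to+\infty$. For small $|\kappa|$ let
$y(\cdot,\kappa)$ be a non-zero real solution of \eqref{model}. Suppose that
$y(x,\kappa)\to y(x,0)$ as $\kappa\to0$ for every $x\ge x_0$, and that
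$e^{-P(x)}y(x,0)\to D(1,1)^T$ as $x\to+\infty$, with $D\ne0$. Then for small
$\kappa\ne0$ the limit below exists, and
\[
 \lim_{x\to+\infty}\|y(x,\kappa)\|=2|D|e^{S}(1+o(1))\quad\text{as }\kappa\to0.
\]
\end{thm}

Interchanging the components of $y$ turns $M(x,\kappa)$ into $M(x,-\kappa)$ and
preserves the hypotheses. So in the proof, which takes the next two sections, we
assume that $\kappa>0$.

\section{The Jost solution of the free system}\label{sec Jost}

\begin{lem}\label{lem Jost}
For every $\kappa>0$ the system $f'=Mf$ has a solution
$f(\cdot,\kappa):[0,+\infty)\to\mathbb C^2$ with the following properties.
\begin{enumerate}
\item[1.] $|f_1|\to1$ and $f_2/f_1\to i$ as $x\to+\infty$.
\item[2.] $\Re(f_1\bar f_2)\le0$ for all $x>0$.
\item[3.] For every fixed $x\ge0$, $e^{-S}f(x,\kappa)\to e^{-P(x)}(1,-1)^T$ as
$\kappa\to0^+$.
\end{enumerate}
\end{lem}

\begin{proof}
In the variable $t=x/X$ the system is
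\begin{equation}\label{scaled}
 \frac{df_1}{dt}=N(t^{-\gamma}+1)f_2,\qquad
 \frac{df_2}{dt}=N(t^{-\gamma}-1)f_1.
\end{equation}
We solve it in $\Omega:=\{t:\Re t\ge0,\ \Im t\ge0,\ t\ne1\}$, using principal
values of the powers of $t$. If $t\in\Omega$ and $\Im t>0$, then
$0<\arg t^{2\gamma}<\pi$. In particular $t^{2\gamma}\ne1$ in $\Omega$, and we
can define
\begin{gather*}
 \mu:=\Bigl(\frac{1-t^\gamma}{1+t^\gamma}\Bigr)^{\frac14},\qquad
 \theta:=\frac{\mu'}\mu=-\frac{\gamma t^{\gamma-1}}{2(1-t^{2\gamma})},\\
 \ell:=(t^{-\gamma}+1)\mu^2=(t^{-\gamma}-1)\mu^{-2},\qquad
 E(t):=\exp\Bigl(N\int_t^1\ell(s)\,ds\Bigr),
\end{gather*}
where $\mu$ is the continuous branch with $\mu(0)=1$. The function $\ell$ is
positive on $(0,1)$, and $\ell^2=t^{-2\gamma}-1$ lies in the open lower
half-plane when $\Im t>0$. Hence $\Im\ell<0$ when $\Im t>0$, and both $\ell$ and
$\mu^2$ tend to $-i$ as $|t|\to\infty$. It follows that $|E(t+i\tau)|$ decreases
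to zero as $\tau$ goes from $0$ to $+\infty$. Moreover, $E(0)=e^S$ and $|E|=1$
on $(1,+\infty)$.

The substitution
\begin{equation}\label{ansatz}
 f_1=E\mu^{-1}(u_1+u_2),\qquad f_2=E\mu\,(u_2-u_1)
\end{equation}
turns \eqref{scaled} into
\begin{equation}\label{u}
 u_1'=\theta u_2,\qquad (E^2u_2)'=E^2\theta u_1.
\end{equation}
Consider the corresponding integral equations along vertical rays:
\begin{equation}\label{Volterra}
\begin{aligned}
 u_1(t)&=1-\int_t^{t+i\infty}\theta(s)u_2(s)\,ds,\\
 u_2(t)&=-\int_t^{t+i\infty}\frac{E^2(s)}{E^2(t)}\,\theta(s)u_1(s)\,ds.
\end{aligned}
\end{equation}
For $t\in\Omega$ and $\tau>0$ we have $|t+i\tau|\ge\max(|t|,\tau)$ and
$|t+i\tau-1|\ge|t-1|$. So on each set $\{t\in\Omega:|t-1|\ge\varepsilon\}$ there
is a summable majorant
\begin{equation}\label{majorant}
 |\theta(t+i\tau)|\le C_\varepsilon\tau^{\gamma-1}(1+\tau)^{-2\gamma}.
\end{equation}
Thus $V(t):=\int_0^\infty|\theta(t+i\tau)|\,d\tau$ is bounded on such sets and
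tends to zero as $|t|\to\infty$. It does not depend on $N$.

We solve \eqref{Volterra} by iteration, starting from $(1,0)^T$. Since
$|E(s)/E(t)|\le1$, the $n$th term of the resulting series has norm at most
$V(t)^n/n!$. By \eqref{majorant} and induction, each term is continuous in
$\Omega$ and analytic in its interior. Hence so is the sum $u$, and
\begin{equation}\label{u bound}
 \|u(t)-(1,0)^T\|\le e^{V(t)}-1.
\end{equation}
Differentiating \eqref{Volterra} in the vertical direction gives \eqref{u}.
Therefore \eqref{ansatz} defines an analytic solution of \eqref{scaled} in the
open quadrant. The system \eqref{scaled} is linear and its coefficients are
analytic for $\Re t>0$, so this solution extends analytically across
$(0,+\infty)$, including the point $t=1$. By continuity, \eqref{ansatz} holds in
all of $\Omega$.

\textit{1.} As $t\to+\infty$ we have $|E|=1$, $\mu^2\to-i$ and $u\to(1,0)^T$.
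The claim follows from \eqref{ansatz}.

\textit{2.} Fix $t>0$. Along the ray $t+i\tau$ the system \eqref{scaled} gives
\[
 \frac d{d\tau}\Re(f_1\bar f_2)=-N\Im\bigl((t+i\tau)^{-\gamma}\bigr)\|f\|^2\ge0.
\]
As $\tau\to+\infty$ we have $E\to0$, and so $f\to0$. Hence
$\Re(f_1\bar f_2)\le0$ at $\tau=0$.

\textit{3.} For fixed $t\in\Omega$ and $\tau>0$, the ratio $E(t+i\tau)/E(t)$
tends to zero as $N\to\infty$. By \eqref{majorant}, \eqref{u bound} and
dominated convergence, the second equation in \eqref{Volterra} gives
$u_2(t)\to0$ for every $t\in\Omega$. The first one then gives $u_1(t)\to1$.
Taking $t=0$, we get $e^{-S}f(0,\kappa)\to(1,-1)^T$.

Return to the variable $x$. On every bounded interval $M(\cdot,\kappa)$
converges to $M(\cdot,0)$ in $L_1$. So $e^{-S}f$ converges to the solution for
$\kappa=0$ with the initial value $(1,-1)^T$, which is $e^{-P(x)}(1,-1)^T$.
\end{proof}

\section{Estimate of the Wronskian}\label{sec Wronskian}

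Let $y$ be as in Theorem \ref{thm model} and $f$ as in Lemma \ref{lem Jost}.
Put
\[
 Z:=\det(f,y)=f_1y_2-f_2y_1.
\]
Since $M$ has zero trace, $Z'=\det(f,Ry)$, and so
\begin{equation}\label{Z'}
 |Z'|\le r\,\|f\|\,\|y\|.
\end{equation}
The derivative of $\bar f_1f_2$ is real, so $\Im(\bar f_1f_2)$ is constant. It
equals $1$ by item 1 of Lemma \ref{lem Jost}. Because $y$ is real, this gives
\begin{equation}\label{y via Z}
 y=\Im(\bar Zf).
\end{equation}
In particular $Z$ has no zeroes. Define
\[
 X_\pm:=X\pm\frac1\kappa=X\Bigl(1\pm\frac1N\Bigr),\qquad
 Q(x):=\frac{|b-\kappa|}{b+\kappa}=\frac{|1-(x/X)^\gamma|}{1+(x/X)^\gamma}.
\]
The function $Q$ decreases from $1$ to $0$ on $(0,X)$ and increases back to $1$
on $(X,+\infty)$. Its zero is simple, so
\begin{equation}\label{Q}
 \frac1{Q(x)}\le C\Bigl(1+\frac X{|x-X|}\Bigr).
\end{equation}

\begin{lem}\label{lem angle}
For every sufficiently large $x_1$ there is $\kappa_1>0$ such that for
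$0<\kappa<\kappa_1$
\[
 \|f\|\,\|y\|\le\frac{3|Z|}Q\quad\text{on }F:=[x_1,X_-]\cup[X_+,+\infty).
\]
\end{lem}

\begin{proof}
\emph{Elliptic case, $x\ge X_+$.} Here $Q(b+\kappa)=\kappa-b$, and therefore
\[
 (Q|f_1|^2+|f_2|^2)'=Q'|f_1|^2\ge0.
\]
The expression in brackets tends to $2$ at infinity, so $\|f\|^2\le2/Q$. By
\eqref{y via Z}, $\|f\|\|y\|\le|Z|\|f\|^2\le2|Z|/Q$.

\emph{Hyperbolic case, $x_1\le x\le X_-$.} Let $m:=y_2/y_1$. Take $x_1$ so large
that $x_1b(x_1)>1$, $m(x_1,0)\in(\frac12,2)$, and $xr(x)\le\frac\gamma4$ for
$x\ge x_1$. Then $m(x_1,\kappa)\in(\frac12,2)$ for small $\kappa$.

The function $x(b(x)-\kappa)$ is concave. As $\kappa\to0$, its value at $x_1$
tends to $x_1b(x_1)$, and its value at $X_-$ is
$(N-1)((1-\frac1N)^{-\gamma}-1)\to\gamma$. So for small $\kappa$ it is at least
$\frac\gamma2$ on $[x_1,X_-]$, and on this interval
\[
 r\le\tfrac12(b-\kappa)=\tfrac12(b+\kappa)Q.
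\]
From \eqref{model} we now get
\[
 |m'-(b+\kappa)(Q-m^2)|\le r(1+m^2)\le\tfrac12(b+\kappa)(Q+m^2).
\]
Thus $m$ increases wherever $m^2<Q/3$ and decreases wherever $m^2>3Q$. Since
$(Q/2)^2<Q/3$, $2^2>3Q$ and $Q$ is decreasing, the inequalities
\[
 Q/2\le m\le2,
\]
which hold at $x_1$, persist on $[x_1,X_-]$. (While they hold, $y_1$ cannot
vanish, because $y\ne0$.) In particular $y_1y_2>0$, and
$\|y\|^2\le5Q^{-2}\min(y_1^2,y_2^2)$. By item 2 of Lemma \ref{lem Jost},
\begin{align*}
 |Z|^2&=|f_1|^2y_2^2+|f_2|^2y_1^2-2y_1y_2\Re(f_1\bar f_2)\\
 &\ge\|f\|^2\min(y_1^2,y_2^2)\ge\tfrac15Q^2\|f\|^2\|y\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm model}]
Fix a large $x_1$ and let $\kappa\to0^+$. The constants $C$ below do not depend
on $x_1$. Put $r_*:=\sup_{[X/2,2X]}r$, so that $r_*X\ln X\to0$. By \eqref{Z'},
Lemma \ref{lem angle} and \eqref{Q},
\begin{equation}\label{outer}
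 \int_F\frac{|Z'|}{|Z|}\le3\int_F\frac rQ
 \le C\int_{x_1}^\infty r+Cr_*X\int_{1/\kappa}^X\frac{ds}s
 =C\int_{x_1}^\infty r+o(1).
\end{equation}

The remaining interval $[X_-,X_+]$ has length $2/\kappa$, and $\|M\|\le3\kappa$
on it. Gronwall's inequality and Lemma \ref{lem angle} at the point $X_-$ show
that on this interval
\[
 \|f\|\,\|y\|\le C\|f(X_-)\|\,\|y(X_-)\|\le CN|Z(X_-)|.
\]
Integrating \eqref{Z'}, we get
\begin{equation}\label{inner}
 \Bigl|\frac{Z(X_+)}{Z(X_-)}-1\Bigr|\le\frac{CNr_*}\kappa=Cr_*X\to0.
\end{equation}
By \eqref{outer} and \eqref{inner}, $Z$ has a non-zero limit $Z(+\infty)$, and
\begin{equation}\label{almost constant}
 \limsup_{\kappa\to0^+}\left|\ln\frac{|Z(+\infty)|}{|Z(x_1)|}\right|
 \le C\int_{x_1}^\infty r.
\end{equation}

It remains to evaluate $Z$ at the two ends. As $x\to+\infty$, item 1 of
Lemma \ref{lem Jost} gives $|Z|=|y_2-iy_1|+o(\|y\|)=\|y\|(1+o(1))$. Hence
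$\|y(x,\kappa)\|\to|Z(+\infty)|$. Item 3 of the same lemma gives
\[
 \lim_{\kappa\to0^+}e^{-S}Z(x_1)=e^{-P(x_1)}\bigl(y_1(x_1,0)+y_2(x_1,0)\bigr).
\]
As $x_1\to+\infty$, this number tends to $2D$ and the right-hand side of
\eqref{almost constant} tends to zero. Since $Z(+\infty)$ does not depend on
$x_1$, we conclude that $e^{-S}|Z(+\infty)|\to2|D|$.
\end{proof}

\section{Proof of the main result}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{q1} and the inequality $2\gamma>1$, the function $r$ from
Lemma \ref{lem reduction} satisfies the hypotheses of Theorem \ref{thm model}.
These two results give
\[
 |A_\alpha(\lambda)|^2=4D^2e^{2S}(1+o(1))
 =2d_{cr+}^2\sin^2(\alpha-\alpha_{cr})e^{2S}(1+o(1))
\]
as $\lambda\to\nu_{cr}$. By \eqref{kappa},
$\kappa=\frac{k'(\nu_{cr})}a(\lambda-\nu_{cr})(1+O(|\lambda-\nu_{cr}|))$, and so
\eqref{S} becomes
\[
 S=\frac{c_{cr}}{|\lambda-\nu_{cr}|^{\frac{1-\gamma}\gamma}}
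 +O\bigl(|\lambda-\nu_{cr}|^{2-\frac1\gamma}\bigr).
\]
The error term tends to zero because $\gamma>\frac12$. Substituting into
\eqref{TW} and using the continuity of $W$, we obtain \eqref{answer}.
\end{proof}

\subsection{Comparison of the constants}\label{sub constants}

This subsection is not part of the proof. It explains the differences between
\eqref{constants} and the constants in the arXiv text of \cite{S}.

\emph{The constant $c_{cr}$.} The resonant term in \eqref{z} has the frequency
$2\kappa=2(k(\lambda)-k(\nu_{cr}))/a$. For example, if $q=0$ and $\omega>0$,
then $k=a\sqrt\lambda$ and the frequency is $2(\sqrt\lambda-\omega)$. The
Fourier expansion in \cite[Section 3]{S} agrees with this. An extra factor $\pi$
enters the frequency there in the definition of $S^{(1)}_{j+}$, and is carried
into $\varepsilon_{cr}(\lambda)$ and $c_{cr}$. Without it one gets the value in
\eqref{constants}.

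\emph{The constant $a_{cr}$.} In \cite{S} it has the form
$e^J/(\pi|W(\nu_{cr})|)$, where $J$ is a sum of three integrals. The
substitution $s=t^{2\gamma}/(4\beta_{cr}^2)$ gives
\[
 J=-\frac12\lim_{\Delta\to0^+}\left(\int_0^{1-\Delta}
 \frac{1-\sqrt{1-s}}{s(1-s)}\,ds+\int_{1+\Delta}^\infty\frac{ds}{s(1-s)}\right)
 =\ln2,
\]
because the two integrals equal $-\ln(4\Delta)+o(1)$ and $\ln\Delta+o(1)$. So
the printed value is $2/(\pi|W(\nu_{cr})|)$, which is $8$ times ours.

This factor arises at two places in \cite[Section 10]{S}. First, the asymptotics
of the Airy functions at $-\infty$ are written with an amplitude which is
$\sqrt2$ times too large, and this makes the connection coefficients $\sqrt2$
times too small. Second, in passing from $\|T_V^{-1}u_2^+\|$ to $\|u_2^+\|$ the
norm is divided by $\sqrt2$. It should be multiplied by $\sqrt2$, since it is
$T_V/\sqrt2$ that tends to a unitary matrix. Correcting both multiplies
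$|A_\alpha|$ by $2\sqrt2$ and divides the density by $8$, in agreement with
\eqref{constants}.

\end{document}
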